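# Reconstruction on admissible manifolds by least squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenig, Salo and Uhlmann proved that a smooth potential, or a conformal factor, can be reconstructed from the Dirichlet-to-Neumann map on an admissible three-dimensional manifold. We give a short proof from textbook facts. A weighted least-squares problem yields the integrals of the potential against explicit functions. These functions are complete in $L^2$, so the potential is the sum of an orthogonal series. The proof needs no Faddeev Green operator, layer potential, boundary integral equation or inversion formula for a ray transform. It works in every dimension $n\ge3$ and for bounded complex potentials.

## 1. Introduction

### 1.1. The theorem

A compact Riemannian manifold $(M_0,g_0)$ is *simple* if its boundary is strictly convex and each $\exp_p$ is a diffeomorphism from its maximal domain onto $M_0$. Fix a simple manifold of dimension $m=n-1\ge2$, with interior $M_0^\circ$, and put
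$$g=dt^2+g_0\qquad\text{on }\mathbb R\times M_0 .$$
An *admissible manifold* is a compact $n$-dimensional submanifold $M\subset\mathbb R\times M_0^\circ$ with smooth boundary, equipped with a metric $\kappa g$, where $\kappa$ is smooth and positive. As in [KSU], it is *given* when $(M_0,g_0)$, $M$ and $\kappa$ are known.

Let $g'$ be a metric on $M$ and let $V\in L^\infty(M;\mathbb C)$. We always assume that $0$ is not a Dirichlet eigenvalue of $-\Delta_{g'}+V$. The Dirichlet-to-Neumann map
$$\Lambda_{g',V}:H^{3/2}(\partial M)\to H^{1/2}(\partial M)$$
sends the boundary value of a solution of $(-\Delta_{g'}+V)u=0$ to its derivative along the outer $g'$-unit normal.

**Theorem 1.** *Let $(M,\kappa g)$ be a given admissible manifold of dimension $n\ge3$.*

*(A) A potential $V\in L^\infty(M;\mathbb C)$ can be reconstructed from $\Lambda_{\kappa g,V}$.*

*(B) A smooth positive function $c$ on $M$ can be reconstructed from $\Lambda_{c\kappa g,0}$.*

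For $n=3$ and smooth $V$, these are the two main theorems of [KSU]. Our procedure consists of solving well-posed linear problems with known coefficients, orthonormalizing known sequences, and taking limits. It uses no a priori bound on the unknown. Like [KSU], we make no claim about numerical efficiency.

### 1.2. Previous results

Uniqueness on admissible manifolds is due to Dos Santos Ferreira, Kenig, Salo and Uhlmann [DKSU]. It was extended to $L^{n/2}$ potentials in [DKS].

The reconstruction in [KSU] follows the Euclidean method of Nachman [Na] and Novikov [No]. It builds layer potentials from a Faddeev Green operator on the cylinder, and solves a boundary integral equation for the traces of complex geometrical optics solutions. It then recovers the Taylor series of the potential at the boundary and applies the Salo–Uhlmann inversion of the attenuated ray transform [SaU].

The simplest later proof I know is that of Feizmohammadi, Krupchyk, Oksanen and Uhlmann [FKOU], who streamline the method of Nachman and Street [NS]. They construct Green operators with a symmetry property, single layer operators and a boundary integral equation. They also use Gaussian beams and reconstruct the boundary value of the potential. Their theorem covers continuous potentials and allows non-simple $M_0$. It assumes a constructive inversion of the geodesic ray transform, for which they refer to [PU] in the case of simple surfaces. Assylbekov [As] treats partial data, again by a boundary integral equation.

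The recent preprints [OA] and [CJLT] announce uniqueness for smooth metrics and smooth real potentials without admissibility. These are uniqueness theorems, and we do not use them.

### 1.3. What is new

There are two simplifications.

1. **We never determine the boundary value of a prescribed complex geometrical optics solution.** This is the central task in [KSU], [As] and [FKOU]. We instead minimize a known quadratic functional over the functions with the measured Cauchy data. The existence of one good solution bounds the minimum, and that bound suffices (Proposition 4).

2. **We replace ray transform inversion by completeness of an explicit family** (Proposition 6). Only injectivity of the unattenuated transform is needed, and we prove it. Since we work in $L^2$, no boundary determination of the potential is needed.

As by-products, the potential may be merely bounded, and no inversion hypothesis is required in any dimension. I have not found a reconstruction in this generality in the literature. For (B), two elementary limits replace the boundary determination theorem quoted in [KSU], and the final Dirichlet problem is linear.

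The other ingredients are known ideas. They are credited and proved where they occur.

### 1.4. Background used without proof

We use standard Sobolev and elliptic theory [Ta]: trace and compactness theorems, interior and boundary regularity, and the fact that an elliptic pseudodifferential operator is hypoelliptic. Recall that $H^2_0(M)$, the closure of $C_c^\infty(M^\circ)$, consists of the $H^2$ functions with zero Cauchy data.

We also use three basic facts about simple manifolds; see [PSU, Chapter 3] and [Iv, §1].

* $M_0$ is diffeomorphic to a closed ball. Every maximal geodesic has both ends on the boundary. Any two points $x,y$ are joined by a unique geodesic, which minimizes length, and $\exp_x^{-1}y$ is smooth in $(x,y)$.
* Simplicity persists under $C^\infty$-small changes of the metric.
* *Santaló's formula.* Parametrize the maximal unit speed geodesics $\gamma$ by their inward initial vectors $\xi$, with the measure $d\gamma=|\langle\xi,\nu\rangle|\,d\xi$. For integrable $F$ on the unit sphere bundle,
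$$\int_{SM_0}F=\int\Big(\int_\gamma F(\dot\gamma(s))\,ds\Big)d\gamma .$$
In particular, $|S^{m-1}|\int_{M_0}f=\int\big(\int_\gamma f\big)d\gamma$ for functions $f$ on $M_0$.

## 2. The reconstruction formula

We first treat a potential $q\in L^\infty(M;\mathbb C)$ for the product metric $g$. Conformal factors are handled in Section 5. Write
$$\Delta=\Delta_g,\qquad L=-\Delta+q,\qquad \Lambda_q=\Lambda_{g,q}.$$
Normals and volumes refer to $g$ or $g_0$ unless stated otherwise. After a translation in $t$, we have
$$M\subset\Omega:=(0,\ell)\times M_0^\circ$$
for some $\ell>0$. Extend $q$ by zero to $\Omega$. For real $\tau$, let
$$\|u\|_\tau=\|e^{\tau t}u\|_{L^2(M)},$$
with inner product $(\cdot,\cdot)_\tau$. We write $\|u\|_{\tau,\Omega}$ for the same norm over $\Omega$.

**The test functions.** Fix a smooth orthonormal frame on $M_0$. For $p\in\partial M_0$, use polar coordinates $x=\exp_p(r\theta)$ on $M_0^\circ$, where $\theta\in S^{m-1}\subset\mathbb R^m$. Define $J>0$ by $dV_{g_0}=J\,dr\,d\theta$, and put
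$$\Phi=t+ir,\qquad \varphi_{p,k,\alpha}=J^{-1}\Phi^k\theta^\alpha\qquad(k\in\mathbb N_0,\ \alpha\in\mathbb N_0^m).$$
These functions are smooth on $M$ and depend smoothly on $p$, because $M$ stays away from $\mathbb R\times\partial M_0$.

Let $p$ range over a countable dense subset of $\partial M_0$. Enumerate the $\varphi_{p,k,\alpha}$ and apply Gram–Schmidt in $L^2(M)$, discarding dependent terms. This gives an orthonormal sequence $(e_j)$. Each $e_j$ is a finite combination of the $\varphi_{p,k,\alpha}$, with coefficients that depend only on the known geometry.

**The least-squares problem.** The measurements determine the closed subspace
$$\mathcal D=\{w\in H^2(M):\ \partial_\nu w=\Lambda_q(w|_{\partial M})\}.$$
Its elements need not satisfy any equation inside $M$. For $\tau\ge1$ and $a\in H^2(M)$, consider
$$E(w)=\|w\|_{H^2(M)}^2+\|\Delta w\|_\tau^2+\tau^2\|w-a\|_\tau^2,\qquad w\in\mathcal D. \tag{1}$$
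The unknown $q$ does not appear in this expression. By the Riesz theorem, $E$ has a unique minimizer $w\in\mathcal D$, characterized by
$$(w,v)_{H^2}+(\Delta w,\Delta v)_\tau+\tau^2(w,v)_\tau=\tau^2(a,v)_\tau\qquad(v\in\mathcal D). \tag{2}$$

The minimizer can be written down. Take a dense sequence $(f_j)$ in $H^{3/2}(\partial M)$, and extend the pairs $(f_j,\Lambda_qf_j)$ to $M$ by a fixed bounded right inverse of the Cauchy trace. Together with a dense sequence in $H_0^2(M)$, these extensions span a dense subspace of $\mathcal D$. Orthonormalize this family for the inner product on the left of (2), obtaining $(v_j)$. Then $w=\tau^2\sum_j(a,v_j)_\tau v_j$.

**Theorem 2.** *Let $w_{p,\tau}$ be the minimizer of (1) for $a=e^{-\tau\Phi}J^{-1/2}$. Then*
$$\int_M q\,\varphi_{p,k,\alpha}=\lim_{\tau\to\infty}\int_M e^{\tau\Phi}J^{-1/2}\Phi^k\theta^\alpha\,\Delta w_{p,\tau}. \tag{3}$$
*Finite linear combinations of these numbers give the integrals $\int_M qe_j$, and*
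$$q=\sum_j\Big(\int_M q\,e_j\Big)\overline{e_j}\qquad\text{in }L^2(M). \tag{4}$$

If $q$ is continuous, its point values are then obtained by averaging over shrinking balls. We prove (3) in Section 3 and (4) in Section 4.

## 3. From boundary data to integrals of the potential

We start with the usual Carleman estimate for a linear weight and its dual statement; compare [BU] and [DKSU].

**Lemma 3.** *Let $\tau\in\mathbb R$ with $|\tau|\ge1+\ell\|q\|_\infty$.*

*(a) For $z\in C_c^\infty(\Omega)$,*
$$\|z\|_{\tau,\Omega}\le\frac{\ell}{|\tau|}\|Lz\|_{\tau,\Omega}.$$
*By density, the same estimate holds on $M$ for $z\in H^2_0(M)$.*

*(b) For each $F\in L^2(\Omega)$ there is $R\in L^2(\Omega)$ with $LR=F$ and $\|R\|_{\tau,\Omega}\le\frac{\ell}{|\tau|}\|F\|_{\tau,\Omega}$.*

*Proof.* (a) Put $y=e^{\tau t}z$. Then
$$-e^{\tau t}\Delta z=(-\Delta-\tau^2)y+2\tau\,\partial_ty .$$
Since $g$ is independent of $t$,
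$$\operatorname{Re}\int_\Omega(-\Delta-\tau^2)y\;\overline{\partial_ty}=\frac12\int_\Omega\partial_t\big(|dy|^2-\tau^2|y|^2\big)=0 .$$
This and the Poincaré inequality on $(0,\ell)$ give
$$\|\Delta z\|_{\tau,\Omega}\ge2|\tau|\,\|\partial_ty\|_{L^2(\Omega)}\ge\frac{2|\tau|}{\ell}\|z\|_{\tau,\Omega}.$$
Now subtract $\|qz\|_{\tau,\Omega}\le\frac{|\tau|}{\ell}\|z\|_{\tau,\Omega}$.

(b) By (a) with $-\tau$, every $z\in C_c^\infty(\Omega)$ satisfies
$$\Big|\int_\Omega Fz\Big|\le\frac{\ell}{|\tau|}\|F\|_{\tau,\Omega}\,\|Lz\|_{-\tau,\Omega}.$$
So $Lz\mapsto\int Fz$ is a well-defined bounded functional. The Hahn–Banach and Riesz theorems give an $R$ with the stated bound and with $\int R\,Lz=\int Fz$ for all such $z$. This says that $LR=F$. ∎

The next proposition replaces the boundary integral equation.

**Proposition 4.** *Let $a,b\in H^2(M)$ depend on $\tau$, and suppose that, as $\tau\to+\infty$,*
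$$\|a\|_{H^2(M)}+\|a\|_\tau+\|\Delta a\|_\tau+\|b\|_{-\tau}+\|\Delta b\|_{-\tau}=O(1). \tag{5}$$
*Then the minimizer $w$ of (1) satisfies*
$$\int_M b\,\Delta w=\int_M q\,ab+O(\tau^{-1}).$$

*Proof. Step 1: the minimum is bounded.* Let $F=-La$ on $M$ and $F=0$ elsewhere, so that $\|F\|_{\tau,\Omega}=O(1)$. Lemma 3(b) gives $R$ with $LR=F$ and $\|R\|_{\tau,\Omega}=O(\tau^{-1})$. Since $e^{\tau t}\ge1$ on $\Omega$, both $R$ and $\Delta R=qR-F$ are bounded in $L^2(\Omega)$. Interior regularity gives $\|R\|_{H^2(M)}=O(1)$.

The function $u=a+R$ solves $\Delta u=qu$ in $M$. Hence $u\in\mathcal D$ and $E(u)=O(1)$. Therefore $E(w)=O(1)$, and so
$$\|w-a\|_\tau=O(\tau^{-1}),\qquad \|Lw\|_\tau\le\|\Delta w\|_\tau+\|q\|_\infty\|w\|_\tau=O(1). \tag{6}$$

*Step 2: testing against $b$.* Since $w\in\mathcal D$, the solution $u'$ of $Lu'=0$ with the same boundary value as $w$ also has the same normal derivative. Thus $z=w-u'$ lies in $H^2_0(M)$, and $Lz=Lw$. Lemma 3(a) and (6) give $\|z\|_\tau=O(\tau^{-1})$. By Green's formula,
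$$\Big|\int_M b\,Lw\Big|=\Big|\int_M b\,Lz\Big|=\Big|\int_M z\,Lb\Big|\le\|z\|_\tau\|Lb\|_{-\tau}=O(\tau^{-1}).$$
That is, $\int b\,\Delta w=\int q\,wb+O(\tau^{-1})$. By (6), replacing $w$ by $a$ in the last integral costs another $O(\tau^{-1})$. ∎

The functions $R$, $u$ and $u'$ occur only in this error estimate. The reconstruction never computes them.

**Proof of (3).** We use the amplitudes of [DKSU]. By the Gauss lemma, $\nabla\Phi=\partial_t+i\partial_r$. Hence $\langle d\Phi,d\Phi\rangle=0$ for the complex bilinear extension of $g$, and $\Delta\Phi=iJ^{-1}\partial_rJ$. For smooth $A$ and real $s$, it follows that
$$e^{-s\Phi}\Delta(e^{s\Phi}A)=\Delta A+2s\,J^{-1/2}(\partial_t+i\partial_r)(J^{1/2}A).$$
The last term vanishes when $A=J^{-1/2}\Phi^k\theta^\alpha$. Take
$$a=e^{-\tau\Phi}J^{-1/2},\qquad b=e^{\tau\Phi}J^{-1/2}\Phi^k\theta^\alpha .$$
Since $|e^{\tau\Phi}|=e^{\tau t}$, the last four norms in (5) are independent of $\tau$. The first is $O(\tau^2e^{-\tau\min_Mt})$, which is bounded because $\min_M t>0$. Finally $ab=\varphi_{p,k,\alpha}$, so Proposition 4 gives (3). ∎

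## 4. Completeness of the test functions

We need the injectivity of the geodesic ray transform. For smooth functions this is due to Mukhometov [Mu] and to Bernstein and Gerver; see [Iv] for the history. The first step below is the standard ellipticity of the normal operator [StU], used for rough potentials in [DKS]. The second combines Croke's conformal length comparison [Cr] with the perturbation used by Ivanov [Iv].

**Lemma 5.** *Let $f\in L^2(M_0)$ have compact support in $M_0^\circ$. If $\int_\gamma f=0$ for almost every maximal geodesic $\gamma$, then $f=0$.*

*Proof.* We may take $f$ real and Borel.

*Step 1: $f$ is smooth.* By Santaló's formula, the exceptional geodesics fill a null subset of $SM_0$. So for almost every $x$, the integral of $f$ vanishes over almost every geodesic through $x$. Integrating over the directions at $x$ gives
$$0=\int f(\exp_xv)\,|v|^{1-m}\,dv=\int_{M_0}K(x,y)\,d(x,y)^{1-m}f(y)\,dy=:Nf(x).$$
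Here we identify $M_0$ with a ball in $\mathbb R^m$, $d$ is the $g_0$-distance, and $K$ is the smooth positive Jacobian of $y\mapsto\exp_x^{-1}y$. The integrals converge absolutely for almost every $x$, since the singularity is integrable.

The kernel of $N$ is smooth off the diagonal. Taylor's formula gives $\exp_x^{-1}y=B(x,y)(y-x)$, with $B$ smooth and $B(x,x)=I$. Thus
$$d(x,y)^2=G(x,y)(x-y)\cdot(x-y),$$
where $G$ is smooth, and positive definite near the diagonal. For a positive definite matrix $G$, the Fourier transform of $\zeta\mapsto(G\zeta\cdot\zeta)^{(1-m)/2}$ is
$$C_m(\det G)^{-1/2}(G^{-1}\eta\cdot\eta)^{-1/2},\qquad C_m>0 .$$
So $N$ is an elliptic pseudodifferential operator of order $-1$ on $M_0^\circ$. Since $Nf=0$, we get $f\in C_c^\infty(M_0^\circ)$. By continuity, $\int_\gamma f=0$ for every maximal geodesic.

*Step 2: $f$ vanishes.* Put $\rho=1+\varepsilon f$, with $\varepsilon>0$ so small that $\rho>0$ and $g_1=\rho^2g_0$ is simple. Let $\gamma_1$ be a maximal $g_1$-geodesic, and let $\gamma_0$ be the $g_0$-geodesic with the same ends. Writing $\operatorname{len}_i$ for $g_i$-length, we have
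$$\operatorname{len}_1(\gamma_1)\le\operatorname{len}_1(\gamma_0)=\operatorname{len}_0(\gamma_0)\le\operatorname{len}_0(\gamma_1).$$
The inequalities hold because geodesics minimize, and the equality holds because $\int_{\gamma_0}f=0$.

Thus $1-\rho^{-1}$ has nonpositive integral, for $g_1$-arclength, along every maximal $g_1$-geodesic. Santaló's formula for $g_1$, and then for $g_0$, gives
$$\int_{M_0}(1-\rho^{-1})\rho^m\,dV_{g_0}\le0,\qquad\int_{M_0}(\rho-1)\,dV_{g_0}=0 .$$
Subtracting,
$$\int_{M_0}(\rho-1)(\rho^{m-1}-1)\,dV_{g_0}\le0 .$$
Since $m\ge2$, the integrand is positive wherever $\rho\ne1$. Hence $f=0$. ∎

The next argument is a polynomial form of the differentiation in the attenuation parameter used in [DKLS].

**Proposition 6.** *The sequence $(e_j)$ is an orthonormal basis of $L^2(M)$.*

*Proof.* Suppose that $F\in L^2(M)$ is nonzero and $\int_MFe_j=0$ for all $j$. By continuity in $p$, we have $\int_MF\varphi_{p,k,\alpha}=0$ for all $p\in\partial M_0$ and all $k,\alpha$. Extend $F$ by zero and set
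$$F_k(x)=\int_0^\ell t^kF(t,x)\,dt .$$
Each $F_k$ lies in $L^2(M_0)$ and has compact support in $M_0^\circ$. Polynomials are dense in $L^2(0,\ell)$, so there is a least $k$ with $F_k\neq0$.

Expand $\Phi^k=(t+ir)^k$. The lower powers of $t$ contribute nothing, so
$$0=\int_MF\varphi_{p,k,\alpha}=\int_{S^{m-1}}\theta^\alpha\Big(\int F_k(\exp_p r\theta)\,dr\Big)d\theta .$$
The inner integral, taken to be zero unless $\theta$ points inward, is an $L^1$ function of $\theta$. Polynomials are dense in $C(S^{m-1})$, so it vanishes for almost every $\theta$. This holds for every $p$, and Lemma 5 gives $F_k=0$, a contradiction. ∎

Hence $(\overline{e_j})$ is also an orthonormal basis, and (4) is the expansion of $q$ in it. Theorem 2 is proved.

## 5. Conformal factors: proof of Theorem 1

For smooth $c>0$, put $\mu=c^{(n-2)/4}$ and $\beta=\partial_\nu\log\mu$. The coordinate formula for the Laplacian gives
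$$c\,\Delta_{cg}u=\Delta u+2\langle d\log\mu,du\rangle=\mu^{-1}\Big(\Delta-\frac{\Delta\mu}{\mu}\Big)(\mu u). \tag{7}$$
So $(-\Delta_{cg}+V)u=0$ if and only if $(-\Delta+q)(\mu u)=0$, where
$$q=cV+\frac{\Delta\mu}{\mu}. \tag{8}$$
In particular, $0$ is not a Dirichlet eigenvalue of $-\Delta+q$. The unit normal for $cg$ is $c^{-1/2}\nu$, and therefore
$$\Lambda_qf=c^{1/2}\mu\,\Lambda_{cg,V}(f/\mu)+\beta f. \tag{9}$$

**Proof of (A).** Take $c=\kappa$, which is known. Formula (9) gives $\Lambda_q$, Theorem 2 gives $q$, and (8) gives $V$. ∎

For (B) we must first find $c$ and $\beta$ on $\partial M$. We use oscillating boundary data, an idea that goes back to Kohn and Vogelius [KV]. Fix a Morse function $\psi$ on $\partial M$ and put $h_j=e^{ij\psi}$. Let $u_j$ solve the known coercive Robin problem
$$\Delta u_j=0\ \text{ in }M,\qquad\partial_\nu u_j+u_j=h_j\ \text{ on }\partial M,$$
and put $f_j=u_j|_{\partial M}$. All these functions are smooth. The map $\Lambda_0=\Lambda_{g,0}$ is also known.

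**Lemma 7.** *With limits in $L^2(\partial M)$,*
$$c^{-1/2}=\lim_{j\to\infty}\overline{h_j}\,\Lambda_{cg,0}f_j,\qquad
\beta=\lim_{j\to\infty}\overline{h_j}\Big(\Lambda_0h_j-c^{1/2}\mu\,\Lambda_{cg,0}(h_j/\mu)\Big).$$

*Proof.* Integration by parts shows that $\int_{\partial M}h_j\chi\to0$ when $\chi$ is smooth and vanishes near the finitely many critical points of $\psi$. Such $\chi$ are dense in $L^2(\partial M)$, and $|h_j|=1$. So $h_j\to0$ weakly in $L^2(\partial M)$, and by compactness $\|h_j\|_{H^{-1/2}}\to0$.

*First limit.* The energy identity gives
$$\|du_j\|_{L^2(M)}^2+\|f_j\|^2_{L^2(\partial M)}=\int_{\partial M}h_j\overline{f_j}\le C\|h_j\|_{H^{-1/2}}\|u_j\|_{H^1(M)} .$$
The left side is comparable to $\|u_j\|_{H^1(M)}^2$. Hence $u_j\to0$ in $H^1(M)$ and $f_j\to0$ in $L^2(\partial M)$.

Let $\tilde u_j$ be the $cg$-harmonic extension of $f_j$. The difference $\tilde u_j-u_j$ vanishes on $\partial M$, and by (7),
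$$\Delta_{cg}(\tilde u_j-u_j)=-2c^{-1}\langle d\log\mu,du_j\rangle\to0\quad\text{in }L^2(M).$$
So $\tilde u_j-u_j\to0$ in $H^2(M)$. Taking normal derivatives,
$$c^{1/2}\Lambda_{cg,0}f_j-(h_j-f_j)\to0\quad\text{in }L^2(\partial M).$$
Multiplying by $c^{-1/2}\overline{h_j}$ gives the first limit.

*Second limit.* Let $v_j$ be the $g$-harmonic extension of $h_j$. Solve $\Delta y_j=\overline{v_j}$ with $y_j|_{\partial M}=0$. Green's formula and the $H^2$ estimate for $y_j$ give
$$\|v_j\|_{L^2(M)}^2=\int_{\partial M}h_j\,\partial_\nu y_j\le C\|h_j\|_{H^{-1/2}}\|v_j\|_{L^2(M)},$$
so $v_j\to0$ in $L^2(M)$.

Take $q=\Delta\mu/\mu$, and let $\tilde v_j$ solve $L\tilde v_j=0$ with boundary value $h_j$. Then $\tilde v_j-v_j$ vanishes on $\partial M$, and $L(\tilde v_j-v_j)=-qv_j\to0$ in $L^2(M)$. So $\tilde v_j-v_j\to0$ in $H^2(M)$, and $(\Lambda_q-\Lambda_0)h_j\to0$ in $L^2(\partial M)$. Insert (9) with $V=0$ and multiply by $\overline{h_j}$. ∎

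**Proof of (B).** Since $\kappa$ is known, we may absorb it into $c$ and assume $\kappa=1$. The first limit in Lemma 7 gives $c$ and $\mu$ on $\partial M$, and the second then gives $\beta$. Formula (9) gives $\Lambda_q$ for $q=\Delta\mu/\mu$, and Theorem 2 gives $q$. Finally, $\mu$ is the unique solution of the linear equation $(-\Delta+q)\mu=0$ with its known boundary value, and $c=\mu^{4/(n-2)}$. ∎

**Remark.** Proposition 4 also yields the intermediate data of [KSU]. In the proof of (3), replace $\Phi^k\theta^\alpha$ by $e^{2i\lambda\Phi}\chi(\theta)$, with $\lambda\in\mathbb R$ and $\chi$ smooth. The same minimizers $w_{p,\tau}$ then give
$$\int\chi(\theta)\int e^{-2\lambda r}\int e^{2i\lambda t}q(t,r,\theta)\,dt\,dr\,d\theta .$$
These are the attenuated ray integrals that [KSU] obtains from the boundary integral equation.
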